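\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\cB}{\cat{B}}
\newcommand{\cJ}{\cat{J}}
\newcommand{\cK}{\cat{K}}
\newcommand{\cL}{\cat{L}}
\newcommand{\cP}{\cat{P}}
\newcommand{\cQ}{\cat{Q}}
\newcommand{\cS}{\cat{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\unit}{1}
\newcommand{\potimes}[1]{^{\otimes #1}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\Dperf}{\mathrm{D}^{\mathrm{perf}}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
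\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\supph}{supph}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\stab}{stab}

\begin{document}

\title[Multiplicative classes and tensor ideals]
{Maximal multiplicative classes and\\ the classification of tensor ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balmer's classification of radical thick $\otimes$-ideals in an arbitrary essentially small tensor triangulated category. It rests on one observation: a multiplicative class of objects which is maximal among those avoiding a radical ideal is the complement of a prime. The proof generates no ideal, takes no radical and uses no lattice theory. We also prove the universal property of the spectrum and the criterion for recognizing it. Finally, we compute the spectrum of the perfect complexes on a quasi-compact and quasi-separated scheme directly, so that Thomason's classification becomes a consequence of Balmer's.
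\end{abstract}

\maketitle

\section*{Introduction}

Thick subcategories can often be described by saying where their objects are supported. Hopkins~\cite{hop}, Neeman~\cite{nee} and Thomason~\cite{thom} did this for perfect complexes, and Benson, Carlson and Rickard~\cite{bcr} for modular representations. Balmer~\cite{bal05} discovered the general theorem behind these results. To an essentially small tensor triangulated category~$\cK$ he attached the space $\Spc(\cK)$ of its prime ideals, and to an object~$a$ the closed subset $\supp(a)$ of the primes which do not contain~$a$. Call a subset \emph{Thomason} if it is a union of closed subsets, each with quasi-compact complement. The main theorem of that paper, \cite[Thm.\,4.10]{bal05}, is our Theorem~\ref{class-thm}:

\begin{Thm*}[\textbf{Classification}]
The assignments
$$
Y\longmapsto\cK_Y=\{a\in\cK\mid\supp(a)\subset Y\}
\qquad\text{and}\qquad
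\cJ\longmapsto\supp(\cJ)=\bigcup_{a\in\cJ}\supp(a)
$$
are mutually inverse, inclusion-preserving bijections between the Thomason subsets of $\Spc(\cK)$ and the radical thick $\otimes$-ideals of~$\cK$.
\end{Thm*}

We know of two kinds of proof. Balmer's applies Zorn's Lemma to a family of ideals cut out by three conditions and shows that a maximal member is prime. It then describes open covers in terms of generated ideals, and radicals in terms of primes. The second kind goes through lattices. It originates with Buan, Krause and Solberg~\cite{bks} and with Kock and Pitsch~\cite{kp}, and it is the one adopted in Stevenson's recent notes~\cite{ste}. The most concise account we know is Krause's~\cite{kra}. There one proves that the radical ideals generated by single objects form a distributive lattice, with meet given by~$\otimes$, and one identifies the ideals of that lattice. The existence of enough primes is then quoted from Stone duality~\cite[II.3.4]{joh}, and Thomason subsets enter through Hochster duality~\cite{hoc}.

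\smallbreak

Here we enlarge the \emph{complement} of the prime we are looking for. Let $\cJ$ be a radical ideal and let $\cS$ be a multiplicative class of objects, maximal among those disjoint from~$\cJ$. Maximality says that
$$
\cK\smallsetminus\cS\ =\ \bigcup_{s\in\cS}\,\{a\in\cK\mid a\otimes s\in\cJ\}\,.
$$
The right-hand side is a directed union of ideals, and the left-hand side has a multiplicative complement. So this class is a prime. The formula needs $\cJ$ to be radical, but that costs nothing: the only ideals which occur in our proof are the given radical ideal and the ideals~$\cK_Y$, which are visibly radical. The whole proof consists of Lemma~\ref{key-lem} and two applications of it, Proposition~\ref{compact-prop} and Theorem~\ref{class-thm}. It quotes nothing but Zorn's Lemma.

The idea is borrowed from algebra. In a commutative ring, the minimal primes are the complements of the maximal multiplicative sets avoiding zero~\cite[Ch.\,3, Ex.\,6]{am}. Their description by annihilators is found in Kist~\cite{kist} for semigroups and in Henriksen and Jerison~\cite{hj} for reduced rings. Our point is that this description carries the triangulated structure along with it, and that these minimal primes suffice for the classification. Remark~\ref{compare-rem} says what we keep from Balmer's argument.

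\smallbreak

We also prove the two general statements which accompany the classification in~\cite{bal05}: the universal property of the spectrum (Theorem~\ref{univ-thm}) and the criterion for recognizing the spectrum from a known classification (Theorem~\ref{recog-thm}). Balmer obtains his examples by applying that criterion to classifications from the literature. For schemes, we find the primes directly instead. Theorems~\ref{scheme-thm} and~\ref{sheaf-thm} give the following result, due to Balmer for topologically noetherian schemes and to Buan, Krause and Solberg in general.

\begin{Thm*}[\textbf{Reconstruction}]
A quasi-compact and quasi-separated scheme $X$ is isomorphic to the ringed space $\Spec(\Dperf(X))$.
\end{Thm*}

For this application we quote two standard facts on perfect complexes (Theorem~\ref{tt-thm}), but no classification theorem and no nilpotence theorem. Balmer's other example, the stable module category, rests on theorems of representation theory which we do not reprove; see Remark~\ref{group-rem}.

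\tableofcontents

\section{Conventions}
\label{conv-sect}

Throughout, $(\cK,\otimes,\unit)$ is an essentially small triangulated category, with translation~$T$, carrying a symmetric monoidal structure which is exact in each variable. Classes of objects are understood to be closed under isomorphism, so they form a set. We identify them with full subcategories.

\begin{Def}
An \emph{ideal}, short for \emph{thick $\otimes$-ideal}, is a class $\cJ\ni0$ which has the two-out-of-three property for distinguished triangles and is stable under direct summands and under tensoring with arbitrary objects. It is \emph{radical} if $a\potimes{n}\in\cJ$ with $n\geq1$ implies $a\in\cJ$. A class is \emph{multiplicative} if it contains $\unit$ and is stable under~$\otimes$.
\end{Def}

\begin{Rem}
\label{ideal-rem}
An intersection of ideals is an ideal. So is a non-empty directed union of ideals, because each condition involves finitely many objects. If $\cJ$ is an ideal and $s$ is an object, then
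$$
(\cJ:s):=\{a\in\cK\mid a\otimes s\in\cJ\}
$$
is an ideal, because $-\otimes s$ preserves triangles and finite sums, and $(b\otimes a)\otimes s\simeq b\otimes(a\otimes s)$.
\end{Rem}

\section{Prime ideals and quasi-compactness}
\label{prime-sect}

\begin{Def}[{\cite[Def.\,2.1]{bal05}}]
A \emph{prime} is an ideal whose complement is multiplicative. We write $\Spc(\cK)$ for the set of primes and put
$$
\supp(a):=\{\cP\in\Spc(\cK)\mid a\notin\cP\},\qquad
\UU(a):=\{\cP\in\Spc(\cK)\mid a\in\cP\}.
$$
By definition of a prime, $\UU(0)=\Spc(\cK)$, $\UU(\unit)=\varnothing$ and
\begin{equation}
\label{UU-eq}
\UU(a\oplus b)=\UU(a)\cap\UU(b),\qquad \UU(a\otimes b)=\UU(a)\cup\UU(b).
\end{equation}
Hence the $\UU(a)$ form a basis of open subsets for a topology, the \emph{Zariski topology}.
\end{Def}

\begin{Not}
\label{KY-not}
For $Y\subset\Spc(\cK)$ and for an ideal $\cJ$, put
$$
\cK_Y:=\{a\in\cK\mid\supp(a)\subset Y\}=\bigcap_{\cP\notin Y}\cP
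\qquad\text{and}\qquad
\supp(\cJ):=\bigcup_{a\in\cJ}\supp(a).
$$
Being an intersection of primes, $\cK_Y$ is a radical ideal.
\end{Not}

\begin{Lem}
\label{key-lem}
Let $\cJ$ be a radical ideal and $\cS$ a multiplicative class disjoint from~$\cJ$. Then some prime contains $\cJ$ and is disjoint from~$\cS$.
\end{Lem}

\begin{proof}
The union of a non-empty chain of multiplicative classes is multiplicative. By Zorn's Lemma we may therefore enlarge $\cS$ and assume it maximal among the multiplicative classes disjoint from~$\cJ$. Put
$$
\cP:=\bigcup_{s\in\cS}(\cJ:s).
$$
This union is directed, as $(\cJ:s\otimes t)$ contains $(\cJ:s)$ and $(\cJ:t)$. So $\cP$ is an ideal. It contains $\cJ=(\cJ:\unit)$, and it misses $\cS$ because no product of members of $\cS$ lies in~$\cJ$.

Let $a\notin\cS$. The objects $a\potimes{n}\otimes s$, for $n\geq0$ and $s\in\cS$, form a multiplicative class strictly larger than~$\cS$, so one of them lies in~$\cJ$. Its multiple $(a\otimes s)\potimes{(n+1)}$ then lies in~$\cJ$, hence so does $a\otimes s$. Thus $a\in\cP$. The complement of $\cP$ is therefore~$\cS$, and $\cP$ is prime.
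\end{proof}

\begin{Prop}
\label{compact-prop}
The quasi-compact open subsets of $\Spc(\cK)$ are exactly the subsets $\UU(a)$ for $a\in\cK$.
\end{Prop}

\begin{proof}
Let $\UU(a)\subset\bigcup_{b\in\cB}\UU(b)$ be a cover by basic opens. A prime containing the radical ideal $\cK_{\supp(a)}$ contains~$a$, hence meets~$\cB$. By Lemma~\ref{key-lem}, this ideal must meet the multiplicative class of finite products of members of~$\cB$. So $\supp(b_1\otimes\cdots\otimes b_n)\subset\supp(a)$ for some $n\geq0$ and $b_i\in\cB$, that is, $\UU(a)\subset\UU(b_1)\cup\dots\cup\UU(b_n)$.

Conversely, a quasi-compact open is a finite union of basic opens, and such a union is basic by~\eqref{UU-eq}.
\end{proof}

\section{Universality}
\label{univ-sect}

This section is formal. It is not used in Section~\ref{class-sect}.

\begin{Def}[{\cite[Def.\,3.1]{bal05}}]
\label{SD-def}
A \emph{support datum} on $\cK$ is a topological space $X$ together with a closed subset $\sigma(a)\subset X$ for each object~$a$, such that:
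\begin{enumerate}
\item[(a)] $\sigma(0)=\varnothing$ and $\sigma(\unit)=X$;
\item[(b)] $\sigma(a\oplus b)=\sigma(a)\cup\sigma(b)$;
\item[(c)] $\sigma(Ta)=\sigma(a)$;
\item[(d)] $\sigma(a)\subset\sigma(b)\cup\sigma(c)$ whenever $a\to b\to c\to Ta$ is distinguished;
\item[(e)] $\sigma(a\otimes b)=\sigma(a)\cap\sigma(b)$.
\end{enumerate}
\end{Def}

\begin{Thm}[{\cite[Thm.\,3.2]{bal05}}]
\label{univ-thm}
The pair $(\Spc(\cK),\supp)$ is a support datum. Every support datum $(X,\sigma)$ admits exactly one continuous map $f:X\to\Spc(\cK)$ with $f^{-1}(\supp(a))=\sigma(a)$ for all~$a$, namely
$$
f(x)=\{a\in\cK\mid x\notin\sigma(a)\}.
$$
\end{Thm}

\begin{proof}
We argue one point at a time, as in~\cite{kra}. For any assignment $\sigma$ of subsets of~$X$ to objects, define $f(x)$ by the displayed formula. Read at the point~$x$, conditions (a)--(d) say that $f(x)$ is a thick triangulated subcategory not containing~$\unit$; here (c) and~(d) give two-out-of-three by rotating triangles. Condition~(e) says that a product lies in $f(x)$ if and only if one of its factors does. So (a)--(e) hold if and only if every $f(x)$ is a prime. For $\sigma=\supp$ we have $f(\cP)=\cP$, which gives the first assertion. For a support datum $(X,\sigma)$, the identities $f^{-1}(\supp(a))=\sigma(a)$ are equivalent to the displayed formula, and they imply that $f$ is continuous.
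\end{proof}

\begin{Cor}
\label{embed-cor}
If $X$ is $T_0$ and the $\sigma(a)$ form a basis of closed subsets, then $f$ is a homeomorphism onto its image.
\end{Cor}

\begin{proof}
The topology of $X$ is the one induced by~$f$. As it is $T_0$, the map $f$ is injective.
\end{proof}

\section{Classification of radical ideals}
\label{class-sect}

\begin{Thm}[{\cite[Thm.\,4.10]{bal05}}]
\label{class-thm}
The maps $Y\mapsto\cK_Y$ and $\cJ\mapsto\supp(\cJ)$ are mutually inverse, inclusion-preserving bijections between the Thomason subsets of $\Spc(\cK)$ and the radical ideals of~$\cK$.
\end{Thm}

\begin{proof}
Both maps preserve inclusions, and $\cK_Y$ is a radical ideal. By Proposition~\ref{compact-prop}, the Thomason subsets are the unions of supports of objects. So $\supp(\cJ)$ is Thomason, and a Thomason subset $Y$ is the union of the supports it contains, that is, $Y=\supp(\cK_Y)$.

Let $\cJ$ be a radical ideal. Clearly $\cJ\subset\cK_{\supp(\cJ)}$. If $a\notin\cJ$, then no power $a\potimes{n}$ with $n\geq0$ lies in~$\cJ$, so Lemma~\ref{key-lem} gives a prime $\cP\supset\cJ$ with $a\notin\cP$. This prime lies in $\supp(a)$ and not in $\supp(\cJ)$. Hence $a\notin\cK_{\supp(\cJ)}$.
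\end{proof}

\begin{Rem}
\label{compare-rem}
The plan of deducing both quasi-compactness and the classification from one existence statement for primes is Balmer's. The ideal $\bigcup_{s\in\cS}(\cJ:s)$ also occurs in his proof of \cite[Lem.\,2.2]{bal05}, where it shows that a certain family of ideals is non-empty. He goes on to choose a maximal member of that family and to prove it prime by means of a second auxiliary ideal. If one maximizes $\cS$ first, these steps disappear: the starting ideal is already the prime.

Balmer's lemma allows $\cJ$ to be non-radical, and he needs this because \cite[Lem.\,2.13]{bal05} applies it to the ideal generated by~$a$. Using $\cK_{\supp(a)}$ there removes that need. We also never have to know that the radical of an ideal is an ideal \cite[Lem.\,4.2]{bal05}, nor how to intersect two generated radical ideals, which is the first step of~\cite{kra}.
\end{Rem}

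\begin{Rem}
The prime built in Lemma~\ref{key-lem} is minimal over~$\cJ$, since a smaller one would have a larger multiplicative complement. Taking $\cJ=\cK_\varnothing$ and $\cS=\cK\smallsetminus\cQ$ shows that every prime $\cQ$ contains a minimal prime. So the second use of Zorn's Lemma in~\cite{bal05}, in Proposition~2.11 there, is covered as well.
\end{Rem}

\section{Examples}
\label{examples-sect}

We begin with the criterion by which a known classification determines the spectrum. See~\cite{bks} for a version without the noetherian hypothesis.

\begin{Thm}[{\cite[Thm.\,5.2]{bal05}}]
\label{recog-thm}
Let $(X,\sigma)$ be a support datum. Assume that $X$ is noetherian and that each of its non-empty irreducible closed subsets has a unique generic point. Assume also that $\theta(Y):=\{a\mid\sigma(a)\subset Y\}$ defines a bijection from the unions of closed subsets of $X$ to the radical ideals of~$\cK$, with inverse $\cJ\mapsto\bigcup_{a\in\cJ}\sigma(a)$. Then $f:X\to\Spc(\cK)$ is a homeomorphism.
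\end{Thm}

\begin{proof}
The closure of a point $x$ is a union of subsets $\sigma(a)$. One of them contains~$x$, hence equals that closure. Taking finite direct sums, we see that every closed subset is some~$\sigma(a)$. Since $X$ is $T_0$, Corollary~\ref{embed-cor} leaves only surjectivity to prove.

A prime $\cP$ is radical, so $\cP=\theta(Y)$ for some~$Y$. Choose $s\notin\cP$ with $\sigma(s)$ minimal, and then $x\in\sigma(s)\smallsetminus Y$. If $a\in\cP$, then $\sigma(a)\subset Y$ and $x\notin\sigma(a)$. If $a\notin\cP$, then $a\otimes s\notin\cP$, so $\sigma(a)\cap\sigma(s)=\sigma(s)$ by minimality, and $x\in\sigma(a)$. Thus $\cP=f(x)$.
\end{proof}

\begin{Rem}
\label{group-rem}
For a finite group (scheme) $G$ over a field~$k$, Balmer identifies $\Spc(\stab(kG))$ with $\Proj H^\bullet(G,k)$ by applying this criterion to the classification of~\cite{bcr,fp}; see also~\cite{bikp}. He quotes the identification of the structure sheaves from~\cite{fp}. We have no simplification of those representation-theoretic results to offer, and we do not use them.
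\end{Rem}

\begin{Not}
From now on, $X$ is a quasi-compact and quasi-separated scheme, for instance a topologically noetherian one. For a perfect complex~$a$, the subset $\supph(a):=\{x\in X\mid a_x\not\simeq0\}$ is closed. The pair $(X,\supph)$ is a support datum on $\Dperf(X)$. Conditions (a)--(d) are clear, and (e) follows from the K\"unneth formula over the residue field $\kappa(x)$, since $a_x\simeq0$ if and only if $a_x\otimes^L\kappa(x)\simeq0$ by Nakayama's Lemma.
\end{Not}

We use two standard facts. For the first see~\cite[Lem.\,3.4]{thom}. For the second see~\cite[\S\,5.2]{tt} or~\cite[Thm.\,2.13]{bal02}.

\begin{Thm}[Thomason, Thomason--Trobaugh]
\label{tt-thm}
Let $U\subset X$ be a quasi-compact open subset.
\begin{enumerate}
\item[(a)] There is a perfect complex $a$ on $X$ with $\supph(a)=X\smallsetminus U$.
\item[(b)] Let $\cJ_U:=\{a\in\Dperf(X)\mid a|_U\simeq0\}$. Restriction induces a fully faithful functor $\Dperf(X)/\cJ_U\to\Dperf(U)$.
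\end{enumerate}
\end{Thm}

\begin{Thm}
\label{scheme-thm}
The map $f:X\to\Spc(\Dperf(X))$, $x\mapsto\{a\mid a_x\simeq0\}$, is a homeomorphism, and it carries $\supph(a)$ to $\supp(a)$.
\end{Thm}

In the next two lemmas, $R$ is a commutative ring and $\cL\subset\Dperf(R)$ is a full triangulated subcategory which contains $R$ and is stable under~$\otimes$. It then contains every \emph{finite free complex}, by which we mean a bounded complex of free modules of finite rank. For $r_1,\dots,r_n\in R$, with $n\geq0$, consider the Koszul complex
$$
\Kos(r_1,\dots,r_n):=\cone(r_1)\otimes\cdots\otimes\cone(r_n),
\qquad\text{where }\cone(r)=(R\xrightarrow{\,r\,}R).
$$
Multiplication by $r$ is null-homotopic on $\cone(r)$. So the ideal $(r_1,\dots,r_n)$ of $R$ annihilates the identity of the Koszul complex in $\Der(R)$, and hence its cohomology.

\begin{Lem}
\label{koszul-lem}
Let $m$ be a finite free complex with at least one non-zero term, whose differentials have all their entries in $I=(r_1,\dots,r_n)$. An ideal $\cJ$ of $\cL$ which contains $m$ also contains $k:=\Kos(r_1,\dots,r_n)$.
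\end{Lem}

\begin{proof}
After translating, assume that $m^0\neq0$ and $m^i=0$ for $i>0$. The last differential defines a chain map $\xi:T^{-1}(m^{<0})\to m^0$ with cone~$m$. The morphism $\xi\potimes{(n+1)}\otimes k$ is a composite of morphisms of the form $\id\otimes\xi\otimes\id$, so its cone lies in $\cJ$ by the octahedral axiom. We show that this morphism is zero. Its target, a non-empty finite sum of copies of~$k$, is then a direct summand of its cone, which proves the lemma.

We claim that $\xi\potimes{j}\otimes c=0$ in $\Der(R)$ for every complex $c$ having at most $j$ non-zero cohomology modules, all killed by~$I$. This applies to $c=k$ and $j=n+1$. The claim is clear if $c\simeq0$, and we proceed by induction on~$j$. Truncation gives a triangle $c'\to c\to h\to Tc'$, where $h$ is a translate of the top cohomology module of~$c$ and $c'$ carries the remaining ones. The chain map $\xi\otimes h$ is zero, because the entries of $\xi$ lie in~$I$. Write $\eta:=\xi\potimes{(j-1)}$ and let $v$ be its source. Then $\eta\otimes c'=0$ by induction, and
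$$
\xi\potimes{j}\otimes c\ =\ (m^0\otimes\eta\otimes c)\circ(\xi\otimes v\otimes c).
$$
Since $\xi\otimes h=0$, the right-hand factor lifts along $m^0\otimes v\otimes c'\to m^0\otimes v\otimes c$. Since $\eta\otimes c'=0$, the left-hand factor vanishes after composition with that same morphism. So the composite is zero.
\end{proof}

\begin{Lem}
\label{affine-lem}
Every prime $\cP$ of $\cL$ equals $\{a\in\cL\mid a_\gp\simeq0\}$ for some $\gp\in\Spec(R)$.
\end{Lem}

\begin{proof}
Put $\gp:=\{r\in R\mid\cone(r)\notin\cP\}$. Its complement contains~$1$ and is stable under products, by the octahedral axiom. We record two facts.
\begin{enumerate}
\item[(1)] If $r_1,\dots,r_n\in\gp$, then $\Kos(r_1,\dots,r_n)\notin\cP$, because $\cP$ is prime.
\item[(2)] If $c\in\cL$ and $t\cdot\id_c=0$ for some $t\notin\gp$, then $c\in\cP$, because $c\oplus Tc\simeq\cone(t)\otimes c$.
\end{enumerate}
Together they show that $(r_1,\dots,r_n)\subset\gp$ whenever $r_1,\dots,r_n\in\gp$. So $\gp$ is a prime ideal of~$R$. Recall that $\Hom(b,a)_\gp=\Hom(b_\gp,a_\gp)$ for perfect complexes. In particular, if $a\in\cL$ and $a_\gp\simeq0$, then $a\in\cP$ by~(2).

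Suppose now that $a\in\cL$ and $a_\gp\not\simeq0$. Over the local ring $R_\gp$, the complex $a_\gp$ is isomorphic to a minimal one: a non-zero finite free complex with differentials having entries in $\gp R_\gp$. Multiplying these differentials by a unit does not change the isomorphism class. Multiply them by an element of $R\smallsetminus\gp$ so that they lift to matrices over~$R$, and by another so that consecutive lifts compose to zero. We obtain a finite free complex $m$ over~$R$, with $m_\gp\simeq a_\gp$, whose entries $r_1,\dots,r_n$ lie in~$\gp$. By Lemma~\ref{koszul-lem} and~(1), $m\notin\cP$. Clearing one more denominator gives a morphism $m\to a$ which is invertible at~$\gp$. Its cone lies in $\cP$ by the previous paragraph. Hence $a\notin\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scheme-thm}]
By Theorem~\ref{tt-thm}\,(a), the subsets $\supph(a)$ form a basis of closed subsets of the $T_0$ space~$X$. In view of Theorem~\ref{univ-thm} and Corollary~\ref{embed-cor}, it remains to show that every prime $\cP$ lies in the image of~$f$.

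Cover $X$ by finitely many affine opens~$U_i$. If there were an object $a_i\in\cJ_{U_i}\smallsetminus\cP$ for every~$i$, the product of the $a_i$ would be zero and would lie outside~$\cP$. So $\cJ_U\subset\cP$ for some affine open $U=\Spec(R)$. By Theorem~\ref{tt-thm}\,(b), restriction identifies $\Dperf(X)/\cJ_U$ with a subcategory $\cL\subset\Dperf(R)$ as above.

An isomorphism in this quotient is a fraction of two morphisms with cones in $\cJ_U\subset\cP$. So there is a class $\cQ\subset\cL$ such that $a\in\cP$ if and only if $a|_U\in\cQ$. Every object and every distinguished triangle of $\cL$ comes from $\Dperf(X)$ up to isomorphism, and restriction preserves $\oplus$ and~$\otimes$. Hence $\cQ$ is a prime of~$\cL$. Lemma~\ref{affine-lem} now gives a point $x\in U$ with $\cP=f(x)$.
\end{proof}

\begin{Cor}[Thomason~{\cite[Thm.\,3.15]{thom}}]
The map $Y\mapsto\{a\mid\supph(a)\subset Y\}$ is a bijection from the Thomason subsets of $X$ to the ideals of $\Dperf(X)$.
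\end{Cor}

\begin{proof}
A perfect complex $a$ is a direct summand of $a\otimes a^\vee\otimes a$, where $a^\vee$ is its dual. So every ideal is radical, and Theorems~\ref{class-thm} and~\ref{scheme-thm} apply.
\end{proof}

\begin{Rem}
The assignment $\cP\mapsto\gp$ in Lemma~\ref{affine-lem} is Balmer's comparison map~\cite{bal10}. Deducing membership in an ideal from the vanishing of a tensor power goes back to~\cite{hop,nee,thom}, and the induction along triangles in Lemma~\ref{koszul-lem} is a standard device; see Matsui and Takahashi~\cite[\S\,2]{mt}. The comparison of a Koszul complex with $R/I$-modules is familiar from Dwyer and Greenlees~\cite{dg} and from~\cite{kp}. Kock and Pitsch~\cite{kp} and Stevenson~\cite{ste} have already proved Thomason's theorem without the tensor nilpotence theorem. In the argument above, working at one prime lets us pass to a minimal complex, for which the ideal $I$ and the exponent $n+1$ can be read off the differentials.
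\end{Rem}

\section{The structure sheaf}
\label{sheaf-sect}

\begin{Def}[{\cite[Def.\,6.1]{bal05}}]
Let $\calO_\cK$ be the sheaf of rings on $\Spc(\cK)$ associated with the presheaf $U\mapsto\End_{\cK/\cK_Z}(\unit)$, where $Z$ denotes the complement of~$U$. Put $\Spec(\cK):=(\Spc(\cK),\calO_\cK)$.
\end{Def}

\begin{Thm}
\label{sheaf-thm}
The homeomorphism of Theorem~\ref{scheme-thm} extends to an isomorphism of ringed spaces $X\simeq\Spec(\Dperf(X))$.
\end{Thm}

\begin{proof}
This last step is the same as in~\cite{bal02,bal05}. Let $\cK=\Dperf(X)$ and identify $\Spc(\cK)$ with~$X$. For an open $U$ with complement~$Z$, the ideal $\cK_Z$ is the kernel of restriction to~$U$. Restriction therefore defines a morphism of presheaves of rings
$$
\End_{\cK/\cK_Z}(\unit)\longrightarrow\End_{\Dperf(U)}(\calO_U)=\calO_X(U).
$$
By Theorem~\ref{tt-thm}\,(b) it is bijective for every quasi-compact~$U$. These opens form a basis, so the induced morphism $\calO_\cK\to\calO_X$ is an isomorphism.
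\end{proof}

\end{document}
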